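\documentclass[aps,twocolumn,floats]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kb}{\bar{\varkappa}}

\begin{document}

\title{Universal and Anomalous Low-temperature Depletion of Superfluid Density in Disordered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $T^{d+1}$ law for the thermal depletion of superfluid stiffness was derived by Berger, Prokof'ev, and Svistunov from a translation-invariant hydrodynamic action. They left open whether it survives long-range-correlated disorder. We answer this question in $d\ge2$, at the same one-loop order, for Popov's action with quenched ergodic disorder of any finite contrast. Under a fourth-moment condition on the local flow, we prove the law and obtain its amplitude. In general the law is false, because the medium can focus the superflow and the thermal phonons onto the same places. Every depletion exponent between $d-1$ and $d+1$ then occurs, while $d-1$ itself and all smaller exponents are excluded. In two dimensions, the smallest exponent compatible with a stiffness contrast $K$ is $\min(3,1+4/\sqrt K)$, in the sense of an infimum. The specific heat scales as $T^d$ throughout. We discuss the consequences for helium in porous media.
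\end{abstract}

\maketitle

\textit{Introduction.}
A superfluid loses stiffness on heating because thermal phonons respond to the superflow. Landau evaluated this loss for a Galilean fluid \cite{Landau}. Berger, Prokof'ev, and Svistunov (BPS) recently removed the requirement of Galilean symmetry \cite{BPS,BPSlong}. From Popov's hydrodynamic action \cite{Popov} they obtained, at fixed density $n$,
\be\label{BPS}
\Delta n_s=-\frac{E}{dc^2}\Big[(d+1)\nu^2-d\gamma n_s-(d+2)\frac{\sigma}{\varkappa}\Big].
\ee
Here $E=I_dT^{d+1}/c^d$ is the phonon energy density, $I_d=\int\dr^dq\,(2\pi)^{-d}q/(e^q-1)$, $c$ is the sound velocity, and $\varkappa$ is the compressibility. Further, $\nu=\dr n_s/\dr n$, $\gamma=\frac12\dr^2n_s/\dr n^2$, and $\sigma k_0^4/4$ is the quartic term of the ground-state energy density at superflow wavevector $k_0$.

Does Eq.~(\ref{BPS}) hold in a disordered medium? BPS apply it there by taking the long-wave action to be translation invariant. They also point out that some experiments on $^4$He in porous media show $T$ or $T^2$ in place of $T^4$, and they name long-range-correlated disorder as a possible cause. Weak disorder has been treated within Bogoliubov theory \cite{HM,GPS}, most recently by M\"uller, who computed the thermal depletion to second order in a correlated random potential \cite{Muller}. Other work concerns the classical disordered XY model \cite{Maccari} and microscopic excitations of strongly disordered superconductors \cite{Khvalyuk}. None of it determines the asymptotic phonon contribution for strong correlated disorder.

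There is a reason for doubt. An imposed phase gradient $k_0e$, with $e$ a unit vector, produces a nonuniform local gradient $k_0g(x)$. The stiffness involves the second moment of $g$, which is finite. The parameter $\sigma$ involves the fourth moment, as does the cubic response of any composite \cite{StroudHui}. That moment can diverge even when all local parameters are bounded.

In this Letter, we let the local stiffness tensor be any stationary ergodic random field of finite contrast $K$, the ratio of its largest to its smallest eigenvalue over the sample. For $d\ge2$ we establish three results.

(i) Under the fourth-moment condition (\ref{H}) below, the depletion along $e$ at fixed chemical potential $\mu$ obeys
\be\label{universal}
\lim_{T\to0}\frac{\Delta n_s}{E}=\frac{\tr(\bar A^{-1}\bar W)}{d}+\frac{e\cdot\bar A''e}{2\kb}-\frac{\bar A'e\cdot\bar A^{-1}\bar A'e}{\kb},
\ee
where now $E=I_dT^{d+1}\kb^{d/2}(\det\bar A)^{-1/2}$. Bars denote macroscopic ground-state parameters of the disordered system, and primes denote $\mu$ derivatives. The stiffness tensor is $\bar A$, and $\bar W$ is the Hessian at $e$ of the quartic term of the grand-potential density. The condition holds for arbitrary correlations if $K$ is small enough, with $K<4$ sufficient in $d=2$. It also holds at any $K$ for Gaussian-type disorder with power-law correlations.

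(ii) Every such medium satisfies
\be\label{bound}
|\Delta n_s|\lesssim T^{s}\quad\text{for some }s>d-1 .
\ee
In $d=2$, any $s<\min(3,1+4/\sqrt K)$ is allowed in this bound.

(iii) For each $0<\alpha<1$ and $a>0$ there is a medium of contrast $K=\alpha^{-2}$, in which structures larger than $r$ occupy a volume fraction of order $r^{-a}$, such that
\be\label{anomalous}
-\Delta n_s\asymp
\begin{cases}
T^{\,d-1+4\alpha+a}, & 4\alpha+a<2,\\
T^{\,d+1}\ln(1/T), & 4\alpha+a=2 .
\end{cases}
\ee
For $4\alpha+a>2$ this medium obeys Eq.~(\ref{universal}).

The signs $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constant factors. Results (ii) and (iii) hold at fixed $\mu$ and at fixed $n$. Together they show that all exponents in $(d-1,d+1]$ occur and that no smaller one does. Taking $a\to0$ shows that the two-dimensional bound and the threshold $K=4$ are sharp. For an isotropic medium at fixed $n$, result (i) reduces to Eq.~(\ref{BPS}).

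Like BPS, we keep the anharmonic couplings to the superflow and treat the thermal fluctuations at Gaussian (one-loop) order. All statements refer to this theory, and the disorder is treated without approximation. We first derive an exact expression for the depletion and then prove (i)--(iii) in turn. Two technical steps are carried out in the Appendices.

\textit{The theory.}
Let the ground-state grand-potential density at point $x$ and phase gradient $k$ be
\be
\Omega(x;\mu,k)=\Omega_0+\tfrac12k\cdot Ak+\Omega_4(k)+\dots,
\ee
with $\Omega_4$ quartic in $k$ and $\varkappa=-\Omega_0''$. The Euclidean Lagrangian density is $\Omega(x;\mu+i\dot\Phi,\nabla\Phi)$. The coefficients form a stationary ergodic field, and $\av{\cdot}$ is the disorder average. We choose units such that $K^{-1/2}\le A\le K^{1/2}$ and $A(x)$ is Lipschitz continuous on the unit length. We assume that $\varkappa$, $1/\varkappa$, $\varkappa'$, $A'$, $A''$, and the coefficients of $\Omega_4$ are bounded. Below, $C$ is a positive constant independent of $T$, position, and realization.

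A function $v$ is called $A$-harmonic if $\nabla\cdot A\nabla v=0$. To first order in $k_0$, the ground-state phase is $k_0w(x)$, where $w$ is $A$-harmonic with a stationary gradient of mean $e$. Write $g=\nabla w=Ge$. The matrix field $G$ exists and $\av{|G|^2}<\infty$ \cite{PV,JKO}. Corrections to the phase start at order $k_0^3$, because $\Omega$ is even in $k$. Setting $\Phi=k_0w+\varphi$, we find the part of the Lagrangian quadratic in $\varphi$ through order $k_0^2$:
\be\label{L2}
\tfrac12(\varkappa-k_0^2D)\dot\varphi^2+\tfrac12\nabla\varphi\cdot(A+k_0^2W)\nabla\varphi+ik_0\dot\varphi\,b\cdot\nabla\varphi .
\ee
Here $b=A'g$, $D=\frac12g\cdot A''g$, and $W$ is the Hessian of $\Omega_4$ at $k=g$. Thus $|b|^2+|D|+|W|\lesssim|g|^2$.

Let $u_i$ be the real eigenfunctions of $H=-\varkappa^{-1}\nabla\cdot A\nabla$, with eigenvalues $\lambda_i$ and $\int\varkappa u_i^2=1$. Define $W_{ii}=\int\nabla u_i\cdot W\nabla u_i$, $D_{ii}=\int Du_i^2$, and
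\[
B_{ij}=\tfrac12\int b\cdot(u_i\nabla u_j-u_j\nabla u_i).
\]
At Matsubara frequency $\omega$, the last term of Eq.~(\ref{L2}) adds $-2k_0\omega B$ to the inverse propagator $\omega^2+\lambda_i$. The second $k_0$ derivative of the free energy $\frac T2\sum_\omega\mathrm{Tr}\ln(\cdots)$ is therefore
\[
T\sum_\omega\bigg[\sum_i\frac{W_{ii}-\omega^2D_{ii}}{\omega^2+\lambda_i}+\sum_{ij}\frac{2\omega^2B_{ij}^2}{(\omega^2+\lambda_i)(\omega^2+\lambda_j)}\bigg].
\]
The thermal part of $T\sum_\omega(\omega^2+\lambda)^{-1}$ is $f(\lambda)=\lambda^{-1/2}/(e^{\sqrt\lambda/T}-1)$. With $h(\lambda)=\lambda f(\lambda)$, partial fractions give
\begin{align}\label{exact}
\Delta n_s(\mu,T)={}&\frac1V\sum_i\big[f(\lambda_i)W_{ii}+h(\lambda_i)D_{ii}\big]\nonumber\\
&-\frac2V\sum_{ij}Q(\lambda_i,\lambda_j)B_{ij}^2 ,
\end{align}
where $Q(\lambda,\lambda')=[h(\lambda)-h(\lambda')]/(\lambda'-\lambda)$. Since $h$ decreases, $Q\ge0$. In the infinite system, $V^{-1}\sum$ stands for the trace per unit volume \cite{PF}. The stiffness is a linear-response coefficient, so $k_0\to0$ is taken first.

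To estimate Eq.~(\ref{exact}), introduce the heat kernel $P_t(x,y)=\sum_ie^{-t\lambda_i}u_i(x)u_i(y)$. It obeys the Gaussian bounds \cite{Aronson,Davies}
\be\label{gauss}
P_t+t|\partial_tP_t|\lesssim t^{-d/2}e^{-|x-y|^2/Ct}.
\ee
The local enhancement of phase gradients carried by phonons of wavelength $\sqrt t$ is measured by
\be
\Gamma_t(x)=t^{d/2+1}\sum_ie^{-t\lambda_i}|\nabla u_i(x)|^2 ,
\ee
which is a constant in a uniform medium.

Measure lengths and times in units of $1/T$. Equation~(\ref{exact}) becomes $T^{d+1}$ times the same expression at unit temperature, with coefficients evaluated at $x/T$. In these units, any stationary weight $\xi\ge0$ satisfies
\begin{align}\label{weights}
\frac1V\sum_ie^{-t\lambda_i}\!\int\xi u_i^2&\lesssim t^{-d/2}\av{\xi},\nonumber\\
\frac1V\sum_ie^{-t\lambda_i}\!\int\xi|\nabla u_i|^2&=t^{-d/2-1}\av{\xi\,\Gamma_{t/T^2}} .
\end{align}
These relations apply to Eq.~(\ref{exact}) through the identity
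\[
\lambda^{-1/2}e^{-r\sqrt\lambda}=\int_0^\infty\frac{\dr t}{\sqrt{\pi t}}\,e^{-r^2/4t}e^{-t\lambda}.
\]
Summing it over $r=1,2,\dots$ represents $f$ as a superposition of $e^{-t\lambda}$ with a positive weight bounded by $Ce^{-1/Ct}$. Taking $r=1/4$ does the same for $\hat h(\lambda)=\lambda^{-1/2}e^{-\sqrt\lambda/4}$, and $h\lesssim\hat h$. This controls the first line of Eq.~(\ref{exact}).

For the second line, choose a continuous $\chi\ge0$ with $\chi(z)+\chi(1/z)=1$ and $\chi(z)=0$ for $z\le1/2$. By symmetry, that line equals
\be\label{Z}
-\frac4V\sum_{ij}Z(\lambda_i,\lambda_j)\frac{B_{ij}^2}{1+\lambda_j},
\ee
where $Z(\lambda,\lambda')=(1+\lambda')Q(\lambda,\lambda')\chi(\lambda'/\lambda)$. We have $Z\lesssim\hat h(\lambda)$. For $\lambda'\ge2\lambda+1$ this follows from $Q\le h(\lambda)/(\lambda'-\lambda)$. Otherwise it follows from the mean-value theorem and $|\dr h/\dr\lambda|\lesssim\lambda^{-1/2}e^{-\sqrt\lambda/2}$. Completeness and the Cauchy--Schwarz inequality give
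\begin{align}\label{dual}
\sum_j\frac{B_{ij}^2}{1+\lambda_j}&=\sup_v\frac{\big[\frac12\int b\cdot(v\nabla u_i-u_i\nabla v)\big]^2}{\int(\varkappa v^2+\nabla v\cdot A\nabla v)}\nonumber\\
&\lesssim\int|b|^2\big(u_i^2+|\nabla u_i|^2\big).
\end{align}
Applying Eq.~(\ref{weights}) with $\xi=|g|^2$, we arrive for $d\ge2$ at
\be\label{upper}
\frac{|\Delta n_s|}{T^{d+1}}\lesssim\av{|g|^2}+\int_0^\infty\frac{\dr t\,e^{-1/Ct}}{t^{d/2+1}}\av{|g|^2\Gamma_{t/T^2}} .
\ee

There is a matching lower bound if superflow softens the fluid, meaning that
\be\label{soft}
W\le-|g|^2/C
\ee
as a matrix. This is the case for a locally Galilean fluid with inverse mass tensor $m^{-1}(x)$, where $\Omega_4=-\varkappa(k\cdot m^{-1}k)^2/8$. Under condition (\ref{soft}), the $W$ and $B$ terms of Eq.~(\ref{exact}) are both nonpositive, while the $D$ term is $O(T^{d+1})$. Hence
\be\label{lower}
-\frac{\Delta n_s}{T^{d+1}}\ge\frac1C\int_1^2\dr t\,\av{|g|^2\Gamma_{t/T^2}}-C .
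\ee
The depletion exponent is thus set by the overlap of $|g|^2$ with $\Gamma_t$.

Both fields are controlled by static flows. Let $[\,\cdot\,]_{p,\rho}$ denote the $L^p$ mean over a ball of radius $\rho$ centered at $x$. Define
\be
M_L(x)=\sup_{\rho\le L}\ \sup_v\ |\nabla v(x)|^2\big/[\nabla v]_{2,\rho}^2 ,
\ee
where $v$ is $A$-harmonic in that ball. Let $p_*$ be the supremum of the exponents $p$ for which
\be\label{RH}
[\nabla v]_{p,\rho}\lesssim[\nabla v]_{2,2\rho}
\ee
holds for all balls and all $A$-harmonic $v$. Meyers proved that $p_*>2$ for every $K$, and that $p_*\to\infty$ as $K\to1$ \cite{Meyers}. In $d=2$, the results of Astala and of Leonetti and Nesi give \cite{Astala,LN,AIM}
\be\label{astala}
p_*\ge2/(1-K^{-1/2}).
\ee
In Appendix A we show that, for $2<p<p_*$ and $\theta=\min(1,d/p)$,
\begin{gather}
|\nabla_xP_t(x,y)|\lesssim M_{\sqrt t}^{1/2}(x)\,t^{-(d+1)/2}e^{-|x-y|^2/Ct},\label{gradP}\\
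\Gamma_t\lesssim M_{\sqrt t},\qquad |G|^2\lesssim M_\infty,\label{pointwise}\\
\av{\Gamma_t^{p/2}}+\av{|G|^p}\lesssim1,\qquad\Gamma_t\lesssim1+t^\theta .\label{moments}
\end{gather}

\textit{Universal thermodynamics.}
The condition for result (i) is
\be\label{H}
\av{|G|^4}<\infty,\qquad\sup_{t>0}\av{\Gamma_t^2}<\infty .
\ee
By Eq.~(\ref{moments}) it holds whenever $p_*>4$. This covers all media of small contrast, and $K<4$ in $d=2$.

By Eq.~(\ref{pointwise}) it also holds whenever $\av{M_\infty^2}<\infty$. Large-scale regularity theory \cite{AS,GNO} provides a random radius $r_*\ge1$ such that $A$-harmonic functions obey $[\nabla v]_{2,r_*}\lesssim[\nabla v]_{2,\rho}$ for all $\rho\ge r_*$. Therefore $M_\infty\lesssim M_1r_*^d$. All moments of $r_*$ are finite if the disorder has a finite range of dependence \cite{AS}. They are also finite for the Gaussian-type ensembles of Ref.~\cite{GNO}, in which $A$ is a Lipschitz function of a Gaussian field whose covariance decays as an arbitrarily small power of distance. In this argument the Lipschitz constant of $A$ enters only through $M_1$, which is bounded by a power of its local value. That value may thus be random with finite moments, as it is for smooth Gaussian fields.

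To identify the limit, we need the macroscopic parameters. A potential field is a mean-square limit of gradients of stationary functions. For a stationary vector field $J$, let $\Pi J$ be the potential field such that $A\,\Pi J-J$ is orthogonal to all potential fields. The macroscopic grand potential is the minimum of $\av{\Omega(x;\mu,k+\eta)}$ over potential fields $\eta$. Expanding it in $k$ and $\mu$ gives
\begin{gather}
\kb=\av{\varkappa},\quad\bar A=\av{G^{\mathsf T}AG},\quad\bar W=\av{G^{\mathsf T}WG},\nonumber\\
\bar A'=\av{G^{\mathsf T}A'G},\quad\tfrac12e\cdot\bar A''e=\av{D}-\av{b\cdot\Pi b}.\label{bars}
\end{gather}
In particular, $\bar b\equiv\av{G^{\mathsf T}b}=\bar A'e$. Set $\lambda_q=q\cdot\bar Aq/\kb$. Appendix B proves that, under condition (\ref{H}),
\begin{align}\label{limit}
\frac{\Delta n_s}{T^{d+1}}\to\int\!\frac{\dr^dq}{(2\pi)^d}\bigg[&f\,\frac{q\cdot\bar Wq}{\kb}+h\,\frac{\av{D}-\av{b\cdot\Pi b}}{\kb}\nonumber\\
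&+2\frac{\dr h}{\dr\lambda}\frac{(q\cdot\bar b)^2}{\kb^2}\bigg],
\end{align}
with $f$ and $h$ evaluated at $\lambda_q$ and unit temperature. The term $\av{b\cdot\Pi b}$ comes from virtual scattering of a thermal phonon into short-wavelength modes. It is exactly what is needed to complete $\bar A''$. Angular averaging replaces $q_kq_l$ by $\kb\lambda_q(\bar A^{-1})_{kl}/d$, and integration by parts replaces $\lambda\,\dr h/\dr\lambda$ by $-(d/2)h$. This yields Eq.~(\ref{universal}).

The proof in Appendix B needs no moment condition when the weights in the mode sums are bounded. Hence, in \emph{every} medium, the specific heat is asymptotic to $(d+1)E/T$. Likewise, the density shift $\Delta n=-(2V)^{-1}\sum_if(\lambda_i)\lambda_i'$, where $\lambda_i'=\int(\nabla u_i\cdot A'\nabla u_i-\lambda_i\varkappa'u_i^2)$, obeys
\be\label{dn}
\frac{\Delta n}{E}\to-\frac12\bigg[\frac{\tr(\bar A^{-1}\bar A')}{d}-\frac{\kb'}{\kb}\bigg].
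\ee
At one loop, the depletion at fixed density is $\Delta n_s(\mu,T)-\nu\Delta n$, with $\nu=e\cdot\bar A'e/\kb$. The two ensembles therefore differ only by $O(T^{d+1})$. For an isotropic medium, $\bar A=n_s$, $\bar A'=\kb\nu$, $\bar A''=2\kb^2\gamma+\nu\kb'$, and $\tr\bar W=(d+2)(\sigma-\kb\nu^2/2)$. Substitution reproduces Eq.~(\ref{BPS}).

A fourth moment is necessary for softening fluids. Suppose that condition (\ref{soft}) holds and $\av{|g|^4}=\infty$. Drop the $B$ term of Eq.~(\ref{exact}), and restrict $W$ to the region $|g|\le N$. Both steps can only increase $\Delta n_s$, and the remaining weight $W$ is bounded. As $T\to0$, the $W$ term divided by $T^{d+1}$ tends to a value below $-\av{|g|^4\mathbf 1_{|g|\le N}}/C$. Letting $N\to\infty$ gives
\be\label{converse}
\Delta n_s/T^{d+1}\to-\infty .
\ee

\textit{Bounds on the exponent.}
For an arbitrary medium, fix $2<p<\min(4,p_*)$. Then $p/(p-2)>p/2$. H\"older's inequality and Eq.~(\ref{moments}) give
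\begin{align*}
\av{|g|^2\Gamma_t}&\le\av{|g|^p}^{2/p}\av{\Gamma_t^{p/(p-2)}}^{(p-2)/p}\\
&\lesssim(\sup_x\Gamma_t)^{(4-p)/2}\lesssim1+t^{\theta(4-p)/2}.
\end{align*}
Since $\theta(4-p)<2\le d$, the integral in Eq.~(\ref{upper}) converges. We obtain Eq.~(\ref{bound}) with
\be\label{s}
s=d+1-(4-p)\min(1,d/p)>d-1 .
\ee
In $d=2$ this reads $s=5-8/p$. For $K\ge4$, Eq.~(\ref{astala}) lets $s$ approach $1+4/\sqrt K$. For $K<4$, result (i) applies. This proves (ii).

\textit{A solvable medium.}
Our building block is Meyers's radially anisotropic solution \cite{Meyers}. We use it as a neutral inclusion, one that leaves a uniform outside flow undisturbed, following Schulgasser \cite{Schulgasser,Milton}.

Begin in $d=2$. Draw disks of radii $R\ge4$ from a Poisson process of intensity $R^{-3-a}\dr R\,\dr^2x$, and delete each disk that intersects a larger drawn disk. A disk survives with probability at least $\exp(-4\pi R^{-a}/a)$. The survivors are disjoint, form a stationary ergodic set, and have number density $\asymp R^{-3-a}\dr R$.

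Put $\varkappa=1$ everywhere and $A=1$ outside the disks. In polar coordinates about the center of a disk, put
\be
A=\alpha(r)^{-1}\,\hat r\hat r+\alpha(r)\,\hat\phi\hat\phi .
\ee
Here $\alpha(r)=\alpha$ for $2\le r\le R-1$, $\alpha(r)=1$ for $r\le1$ and $r=R$, and $\alpha(r)$ is linear in between. The other coefficients are arbitrary, subject to our standing assumptions and to condition (\ref{soft}). A locally Galilean fluid of unit density with $m^{-1}=A$ is an example.

Let $\Psi$ be the identity outside the disks and, inside each disk, the radial map
\[
r\mapsto\varrho(r)=r\exp\int_r^R[1-\alpha(r')]\,\dr r'/r' .
\]
Its Jacobian matrix is $\partial\Psi=(\varrho/r)[\alpha(r)\hat r\hat r+\hat\phi\hat\phi]$, so $A=\det(\partial\Psi)\,(\partial\Psi)^{-2}$. The change of variables $\Psi$ thus turns $\int\nabla v\cdot A\nabla v$ into the ordinary Dirichlet integral. It follows that $v$ is $A$-harmonic exactly when $v\circ\Psi^{-1}$ is harmonic. The field $\partial\Psi$ is stationary and square integrable, and its mean over each disk is unity. Hence $G=\partial\Psi$ and $w=e\cdot\Psi$. Inside a disk,
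\be\label{g}
|g|\asymp|G|\asymp(R/\tilde r)^{1-\alpha},\qquad\tilde r=\max(r,1).
\ee

The same map bounds $M_L$. Take $x$ in a disk. On the ball of radius $\rho$ about $x$, the smallest singular value of $\partial\Psi$ is at least
\[
\tau=C^{-1}\max[1,R/(\tilde r+\rho)]^{1-\alpha}.
\]
The image of this ball therefore contains the ball of radius $\tau\rho$ about $\Psi(x)$. The mean-value property of $\nabla(v\circ\Psi^{-1})$ then gives $|\nabla v(x)|\lesssim|G(x)|\,\tau^{-1}[\nabla v]_{2,\rho}$. Consequently,
\be\label{Mdisk}
M_L(x)\lesssim\bigg[\frac{\min(R,\tilde r+L)}{\tilde r}\bigg]^{2-2\alpha}\lesssim|g(x)|^2 .
\ee
Outside the disks, the same argument gives $M_L\lesssim1$.

We next show that phonons are focused as strongly as the superflow:
\be\label{Glow}
\Gamma_{2t}(x)\gtrsim|g(x)|^2\quad\text{in disks with }R\le\sqrt t .
\ee
The map $\Psi$ moves a point by no more than its distance to the edge of its disk. Hence $|w(y)-w(x)|\le2|y-x|+2R$ for all $y$. Being $A$-harmonic and of linear growth, $w$ is unchanged by the heat flow. Differentiating $w=P_tw$, we get
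\[
g(x)=\int\dr^2y\,\nabla_xP_t(x,y)\,[w(y)-w(x)] .
\]
By Eqs.~(\ref{gradP}) and (\ref{Mdisk}), the region $|y-x|>\Lambda\sqrt t$ contributes at most $|g(x)|/2$ for a sufficiently large constant $\Lambda$. By the Cauchy--Schwarz inequality, the remainder is at most $C\Lambda^2\,\Gamma_{2t}^{1/2}(x)$. This proves Eq.~(\ref{Glow}).

Now average over the disks. For $\alpha<1/2$, the integral $\int\dr^2r\,\tilde r^{\,4\alpha-4}$ converges. Equation~(\ref{Glow}) supplies a lower bound, and Eqs.~(\ref{pointwise}) and (\ref{Mdisk}) supply an upper bound:
\begin{align*}
\av{|g|^2\Gamma_{2t}}&\gtrsim\int_4^{\sqrt t}\dr R\,R^{1-4\alpha-a},\\
\av{|g|^2\Gamma_t}&\lesssim1+\int_4^\infty\dr R\,R^{-1-2\alpha-a}\min(R,\sqrt t)^{2-2\alpha}.
\end{align*}
At large $t$, both bounds scale as $t^{(2-4\alpha-a)/2}$ if $4\alpha+a<2$, and as $\ln t$ if $4\alpha+a=2$. Inserting them into Eqs.~(\ref{upper}) and (\ref{lower}) gives Eq.~(\ref{anomalous}). If $4\alpha+a>2$, Eq.~(\ref{g}) gives $\av{|g|^4}<\infty$. Condition (\ref{H}) then follows from Eqs.~(\ref{pointwise}) and (\ref{Mdisk}).

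For $d>2$, extend the disks into parallel rods, with unit stiffness along the additional axes and $e$ in the original plane. The heat kernel is the planar one times a Gaussian. Thus $\Gamma_t^{(2)}\lesssim\Gamma_t^{(d)}\lesssim\Gamma_t^{(2)}+1$, and the estimates above are unchanged. This proves (iii).

The failure of the $T^4$ law in $d=3$ does not require aligned rods. Repeat the construction with balls of intensity $R^{-4-a}\dr R\,\dr^3x$, radial stiffness $1/\alpha(r)$, and tangential stiffness $[1+\alpha(r)]/2$. The components of $\Psi$ are again $A$-harmonic, because $(r^2\varrho_r/\alpha(r))_r=[1+\alpha(r)]\varrho$. Equation~(\ref{g}) then gives $\av{|g|^4}=\infty$ for $4\alpha+a\le1$. This medium is statistically isotropic and obeys Eq.~(\ref{converse}).

\textit{Helium in disordered media.}
The data reviewed in Ref.~\cite{BPS} show a linear depletion law in compressed lampblack, and either $T^2$ or $T^4$ in Vycor, depending on the experiment. Our results limit what correlated disorder can explain.

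In three dimensions, phonons in a medium of finite contrast cannot produce an asymptotic linear law, whatever the correlations. A $T^2$ law is excluded as well, but exponents arbitrarily close to 2 are possible. For example, rods with $K=100$ and $a=0.1$ give $T^{2.5}$. Slowly decaying correlations alone do not suffice, since Gaussian-type disorder preserves $T^4$. The medium must contain structures of many sizes that concentrate the flow.

This mechanism has two testable signatures. First, the specific heat remains proportional to $T^3$ while the depletion exponent falls below 4. Second, if the structures have a largest size $R_{\max}$, the integrals over $R$ are cut off there. The $T^4$ law then returns at $T\ll c/R_{\max}$.

A real pore network has impenetrable walls. Our theory applies to it only if coarse graining produces a stiffness of finite contrast. Localized excitations outside the hydrodynamic description are not included, and we do not claim that flow focusing explains a particular experiment.

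\textit{Concluding remarks.}
Disorder does not change the asymptotic form of the phonon density of states, yet it can change the exponent of the depletion. The reason is that the stiffness samples the thermal phase gradients with the weight $|g|^2$, which may be concentrated exactly where those gradients are largest. Under the fourth-moment condition, the macroscopic ground-state parameters determine the depletion completely. For a softening fluid with a divergent fourth moment, the quartic parameter in Eq.~(\ref{BPS}) is infinite and the $T^{d+1}$ law fails.

Even at the focal points, the thermal variance $\sum_if(\lambda_i)|\nabla u_i|^2$ of the phase gradient is $O(T^{d+1-2\theta})$ by Eq.~(\ref{moments}), and so vanishes uniformly as $T\to0$. This supports the Gaussian approximation, although we have not bounded the higher loops. We also leave open the sharp dependence of the exponent on $K$ in $d\ge3$.

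\medskip
\textit{Appendix A: Gradient estimates.}
We use the method of comparison with harmonic replacements (cf.\ Ref.~\cite{CP}), together with the Caccioppoli and interior Schauder estimates \cite{GT}. Let $-\nabla\cdot A\nabla u=F$ in the ball of radius $4L$ about $x$. Set $\mathcal N=L^{-1}\sup|u|+L\sup|F|$, with suprema over this ball. We claim that
\be\label{local}
|\nabla u(x)|\lesssim M_L^{1/2}(x)\,\mathcal N,\qquad[\nabla u]_{p,L}\lesssim\mathcal N .
\ee

The Caccioppoli inequality gives $[\nabla u]_{2,3L}\lesssim\mathcal N$. For a ball $\mathcal B$ of radius $\rho$, let $u_{\mathcal B}$ be the $A$-harmonic function equal to $u$ on its boundary. By the energy estimate and the Poincar\'e inequality, the root mean square of $\nabla(u-u_{\mathcal B})$ on $\mathcal B$ is at most $C\rho\sup|F|$.

Take balls $\mathcal B_j$ of radii $2^{-j}L$ about $x$. The difference $u_{\mathcal B_{j+1}}-u_{\mathcal B_j}$ is $A$-harmonic in $\mathcal B_{j+1}$. Its gradient at $x$ is therefore at most $CM_L^{1/2}2^{-j}L\sup|F|$. Also, $|\nabla u_{\mathcal B_0}(x)|\lesssim M_L^{1/2}\mathcal N$, and $\nabla u_{\mathcal B_j}(x)\to\nabla u(x)$ by the Schauder estimate. Summing over $j$ proves the first claim.

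For the second, cover the ball of radius $L$ by nested dyadic cubes of sides $\ell_j=2^{-j}L/C$. Assign to each cube the concentric ball $\mathcal B$ of radius $4\sqrt d\,\ell_j$, and set $V_j=\nabla u_{\mathcal B}$ on that cube. On a cube of generation $j+1$, the field $V_{j+1}-V_j$ is the gradient of a function that is $A$-harmonic in the assigned ball. Equation~(\ref{RH}) then gives $[V_{j+1}-V_j]_{p,L}\lesssim\ell_j\sup|F|$, and similarly $[V_0]_{p,L}\lesssim\mathcal N$. Since $V_j\to\nabla u$ in $L^2$, summation proves the claim.

Apply Eq.~(\ref{local}) to $u=P_t(\cdot,y)$, for which $F=-\varkappa\,\partial_tP_t$. With $L=\sqrt t$, Eq.~(\ref{gauss}) yields Eq.~(\ref{gradP}). The representation
\[
\Gamma_t(x)=t^{d/2+1}\int\dr^dy\,\varkappa(y)\,|\nabla_xP_{t/2}(x,y)|^2
\]
then gives $\Gamma_t\lesssim M_{\sqrt t}$. Minkowski's inequality and the second claim give $[\Gamma_t]_{p/2,\sqrt t}\lesssim1$ about every point. By stationarity, $\av{\Gamma_t^{p/2}}\lesssim1$.

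The Schauder estimate gives $M_1\lesssim1$. Using $L=1$ in Eq.~(\ref{local}) for $t\ge1$, we find $\Gamma_t\lesssim t$. For $\rho\ge1$, an $A$-harmonic function obeys
\[
|\nabla v(x)|\lesssim[\nabla v]_{p,1/2}\lesssim\rho^{d/p}[\nabla v]_{p,\rho/2}\lesssim\rho^{d/p}[\nabla v]_{2,\rho}.
\]
Hence $M_{\sqrt t}\lesssim1+t^{d/p}$, and so $\Gamma_t\lesssim1+t^\theta$. Finally, insert $v=w$ into the definition of $M_\infty$ and into Eq.~(\ref{RH}), and let $\rho\to\infty$. The ergodic theorem gives the bounds on $G$ in Eqs.~(\ref{pointwise}) and (\ref{moments}).

\medskip
\textit{Appendix B: The limit $T\to0$.}
We work in the rescaled units of Eq.~(\ref{weights}).

\emph{Reduction.} Restrict $b$, $D$, and $W$ to the region $|g|\le N$. The discarded parts obey Eq.~(\ref{upper}) with $|g|^2$ replaced by $\xi=|g|^2\mathbf 1_{|g|>N}$. Under condition (\ref{H}),
\[
\av{\xi\Gamma_t}\le\av{\xi^2}^{1/2}\av{\Gamma_t^2}^{1/2}\to0\quad(N\to\infty),
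\]
uniformly in $t$. The $B$ term is minus the square of a seminorm of $b$, so its cross terms are small as well. The right side of Eq.~(\ref{limit}) also converges as $N\to\infty$. It is therefore enough to treat bounded $b$, $D$, and $W$.

By Eqs.~(\ref{Z}) and (\ref{dual}), mode $i$ now contributes at most $C(1+\lambda_i)\hat h(\lambda_i)$. By Eq.~(\ref{gauss}), the number of modes below $\lambda$ per unit volume is $O(\lambda^{d/2})$. Thus $\lambda_i$ can be confined to a compact subset of $(0,\infty)$ with an error that is small uniformly in $T$. On such a set, $Z$ is continuous up to $\lambda'=\infty$, with
\be\label{Zvalues}
Z(\lambda,\infty)=h(\lambda),\qquad Z(\lambda,\lambda)=-\frac{1+\lambda}{2}\frac{\dr h}{\dr\lambda}.
\ee
It can be approximated uniformly by linear combinations of products $\zeta(\lambda)^2\psi(\lambda')$. Here $\zeta$ is continuous with compact support, and $\psi$ is continuous on $[0,\infty]$. We therefore need the limit of $V^{-1}\sum_i\zeta(\lambda_i)^2\,\mathcal F(u_i,u_i)$ for three forms $\mathcal F$:
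\be\label{forms}
W_{ii},\qquad D_{ii},\qquad\sum_j\frac{\psi(\lambda_j)B_{ij}^2}{1+\lambda_j}.
\ee
Each is bounded by $C\int(u_i^2+|\nabla u_i|^2)$.

\emph{Plane waves.} On functions $e^{iq\cdot x}v(x/T)$ with stationary $v$, the gradient acts as $\nabla_T=T^{-1}\nabla+iq$. Let $H_T$ and $\mathcal F_T$ be the operator and the form obtained from $H$ and $\mathcal F$ by this substitution, with $\av{\cdot}$ in place of $\int$. Completeness of plane waves, that is, Plancherel's identity for the kernels, gives
\be\label{trace}
\frac1V\sum_i\zeta(\lambda_i)^2\mathcal F(u_i,u_i)=\int\frac{\dr^dq}{(2\pi)^d}\,\mathcal F_T(U,\tilde U),
\ee
where $U=\zeta(H_T)1$ and $\tilde U=\zeta(H_T)\varkappa^{-1}$. The same identity gives
\begin{align*}
\int\frac{\dr^dq}{(2\pi)^d}\av{\varkappa|U|^2}&=\frac1V\sum_i\zeta^2\!\int\varkappa^2u_i^2\lesssim1,\\
\int\frac{\dr^dq}{(2\pi)^d}\,q^2\av{\varkappa|\tilde U|^2}&=\frac1V\sum_i\zeta^2\!\int|\nabla u_i|^2\lesssim1 .
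\end{align*}
Since $\zeta$ has compact support, $|\mathcal F_T(U,\tilde U)|^2\lesssim\av{|U|^2}\av{|\tilde U|^2}$. The region $|q|>\Lambda$ thus contributes $O(1/\Lambda)$ to Eq.~(\ref{trace}), uniformly in $T$. By bounded convergence, we may take the limit at fixed $q$.

\emph{Fixed $q$.} We use the Hilbert-space argument of stochastic homogenization \cite{PV,JKO}. Suppose that, for all stationary $v$,
\be\label{weak}
\av{\varkappa v^*y+(\nabla_Tv)^*\!\cdot A\nabla_Ty}=\av{v^*F_T+(\nabla_Tv)^*\!\cdot J_T},
\ee
where $F_T\to F$ and $J_T\to J$ in mean square. We claim that, also in mean square,
\be\label{conv}
y\to\bar y=\frac{\av{F}-iq\cdot\av{G^{\mathsf T}J}}{\kb(1+\lambda_q)},\quad\nabla_Ty\to i\bar y\,Gq+\Pi J .
\ee
Taking $v=y$ shows that $y$ and $\nabla_Ty$ are bounded, so $\nabla y\to0$. By ergodicity, any weak limit of $(y,\nabla_Ty)$ has the form $(\bar y,iq\bar y+\eta)$, with $\bar y$ constant and $\eta$ potential. Testing with $v=\bar v+Tv_1$, where $\bar v$ is constant, shows that the limit solves Eq.~(\ref{weak}) on the space of such pairs. The unique solution is the one in Eq.~(\ref{conv}). Taking $v=y$ again shows that the energy norms converge, so the convergence is strong.

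With $J=0$ we obtain $(1+H_T)^{-1}v\to(1+\lambda_q)^{-1}\av{\varkappa v}/\kb$. Approximation by polynomials in the resolvent extends this to every continuous function of $H_T$ that vanishes at infinity. Write $\zeta(H_T)$ as $(1+H_T)^{-1}$ times such a function. Then $U$ and $\tilde U$ tend to the constants $\bar u=\zeta(\lambda_q)$ and $\bar u=\zeta(\lambda_q)/\kb$, respectively, and their gradients tend to $i\bar u\,Gq$. The first two forms in Eq.~(\ref{forms}) therefore tend to $\zeta(\lambda_q)^2$ times $q\cdot\bar Wq/\kb$ and $\av{D}/\kb$.

The third form is the matrix element of $(1+H_T)\psi(H_T)$ between two solutions of Eq.~(\ref{weak}). Their sources are $F_T=\frac12b\cdot\nabla_Tu$ and $J_T=-\frac12bu$, with $u=U$ and $u=\tilde U$. Equation~(\ref{conv}) gives
\[
\bar y=\frac{i\bar u\,q\cdot\bar b}{\kb(1+\lambda_q)},\qquad\nabla_Ty\to i\bar y\,Gq-\frac{\bar u}{2}\,\Pi b .
\]
For $\psi=1$, the form is the left side of Eq.~(\ref{weak}). Its limit includes the energy of $\Pi b$, with no cross term because $AGq$ is orthogonal to potential fields. For compactly supported $\psi$, only $\bar y$ contributes. These two cases span a dense set of functions $\psi$. The limit is thus $\zeta(\lambda_q)^2$ times
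\[
\frac{\psi(\lambda_q)}{1+\lambda_q}\frac{(q\cdot\bar b)^2}{\kb^2}+\psi(\infty)\frac{\av{b\cdot\Pi b}}{4\kb}.
\]
Substituting into Eq.~(\ref{Z}) and using Eq.~(\ref{Zvalues}), we obtain Eq.~(\ref{limit}). The first two limits, applied to the bounded weights $A'$, $\varkappa'$, and $\varkappa$, give Eq.~(\ref{dn}) and the specific heat.

\end{document}
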